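\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lam}{\lambda}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Ugood}{U_{\mathrm{good}}}
\newcommand{\Ubad}{U_{\mathrm{bad}}}

\title{A short proof that supercritical random geometric graphs detect first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample $n$ points from a compact $d$-dimensional Riemannian manifold $M$ and join those at distance at most $r$. Gorski proved that if $nr^d$ stays above the continuum percolation threshold, then with high probability the cycle space of this graph, modulo cycles of diameter $O(r|\log r|)$, is isomorphic to $H_1(M)$.

We give a short proof of this theorem, with the same scale, error probability and uniformity in $nr^d$, and with arbitrary coefficients. The topological part consists of applying one chain map to the boundaries of small triangles. The probabilistic part uses only the qualitative uniqueness of the large cluster in a Euclidean cube. It needs no estimates on graph distances or on inhomogeneous percolation.
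\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a manifold can be seen in a sparse graph built on a random sample of its points? The usual reconstruction methods need small balls around the sample to cover all or nearly all of the manifold, and this forces the average degree to diverge. Gorski \cite{Gorski} recently showed that for first homology a bounded average degree is enough, provided that the graph percolates. The purpose of this paper is to give a simpler proof of his theorem.

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$ and volume $1$. The \emph{random geometric graph} $G_M(n;r)$ has as vertices $n$ independent uniform points of $M$, two of which are adjacent when their Riemannian distance is at most $r$. Its Euclidean counterpart $G^\lam_{\R^d}$ has as vertices a Poisson process of intensity $\lam$ on $\R^d$, and has connection radius $1$. We write $\lam_c(d)$ for the critical intensity, above which $G^\lam_{\R^d}$ almost surely has an infinite component.

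Drawing the edges of $G=G_M(n;r)$ as geodesics gives a \emph{natural map} $Z_1(G)\to H_1(M)$ from the cycle space of $G$ to the first homology of $M$. Let $Z_1^t(G)$ be the submodule of $Z_1(G)$ generated by the cycles whose support has Riemannian diameter at most $t$. Coefficients are taken in any commutative ring.

\begin{thm}[{Gorski \cite[Theorem 1]{Gorski}}]\label{thm:main}
Let $d\ge2$, $\lam_0>\lam_c(d)$ and $\kappa>0$. There are $Q'=Q'(\lam_0,\kappa,d)<\infty$ and $r_0=r_0(\lam_0,\kappa,M)>0$ such that, whenever $0<r\le r_0$ and $nr^d\ge\lam_0$, with probability at least $1-r^\kappa$ the natural map induces an isomorphism
\[
Z_1(G_M(n;r))\big/Z_1^{Q'r|\log r|}(G_M(n;r))\;\cong\;H_1(M).
\]
\end{thm}

Note that there is no upper bound on $nr^d$, and that $Q'$ does not depend on $M$ except through its dimension.

\subsection{Proof outline}

Put $s=Qr|\log r|$, with $Q$ a large constant. Section~\ref{sec:perc} shows that, with high probability, every point of $M$ is within $O(s)$ of a large component, and nearby vertices of large components are joined by paths of diameter $O(s)$. We compare $M$ with $\R^d$ only on balls whose radius is a \emph{bounded} multiple of $r$. On such a ball the two random graphs can be coupled to be identical with probability close to $1$, so the Euclidean theory applies as it stands. A union bound shows that the balls where connectivity fails do not form a chain spanning distance $s$, and the Hex theorem turns this into the paths we need.

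The rest is deterministic. In Section~\ref{sec:approx} we replace each short curve in $M$ by a nearby path in the graph. This defines a chain map $\phi$ which fixes the edges of the large components, and it gives surjectivity. Section~\ref{sec:kernel} identifies the kernel. If a cycle $z$ in the large components bounds in $M$, then $z=\sum_i c_i\,\partial\tau_i$ for some small triangles $\tau_i$. Hence
\begin{equation}\label{eq:idea}
z=\phi(z)=\sum_i c_i\,\phi(\partial\tau_i),
\end{equation}
and each $\phi(\partial\tau_i)$ is a small cycle of the graph. Section~\ref{sec:proof} puts these pieces together.

We quote three standard results: the small simplices theorem, the uniqueness of the large component in a Euclidean cube, and the Hex theorem. Each is stated where it is first needed.

\subsection{Related work}

For recovery of homology from dense samples, see Niyogi, Smale and Weinberger \cite{NSW} and Bobrowski \cite{Bobrowski}. Bobrowski and Skraba \cite{BS} studied the appearance of giant cycles at bounded average degree on the flat torus. Besides Theorem~\ref{thm:main}, the paper \cite{Gorski} treats the subcritical phase, shows that the scale $r|\log r|$ is optimal at bounded degree, and gives variants for graph distance and ambient Euclidean distance. We do not revisit those results.

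The map $\phi$ and the proof of surjectivity are, with minor changes, those of \cite[Section 4]{Gorski}. There the kernel is found by an induction over an open cover of bounded ply, with control of the accumulated error and a modified barycentric subdivision \cite[Sections 5--7 and Appendix A]{Gorski}. The identity \eqref{eq:idea} replaces that argument. Transporting a filling one small triangle at a time is a familiar device in coarse geometry and discrete homotopy theory; compare \cite{PW,BCW}.

The probabilistic part of \cite{Gorski} rests on a uniqueness estimate and an inhomogeneous chemical distance estimate of Dubin, Gorski and Michelen \cite{DGM}, together with a bound of Yao, Chen and Guo \cite{YCG}. We use none of these. Section~\ref{sec:perc} is a block argument in the tradition of \cite{AP,PP}, with the Hex theorem in the role usually played by connectivity of boundaries \cite{Timar}. Normal coordinates, reduction to finitely many cases of the intensity, and conditioning on the number of Poisson points are also used in \cite{DGM}.

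\section{Review of homology}\label{sec:homology}

\subsection{Notation}

We write $d_M$ for Riemannian distance, $B(x,t)$ and $\bar B(x,t)$ for open and closed balls, and $\inj(M)$ for the injectivity radius. For $t<\inj(M)$, normal coordinates identify $\bar B(x,t)$ with a closed Euclidean ball. In particular it is contractible, and since $d\ge2$ its boundary sphere is path connected.

We always assume $r<\inj(M)$. Orient each edge of $G$ and identify it with the minimizing geodesic between its ends. Then $C_1(G)$ is a submodule of the module $C_1(M)$ of singular $1$-chains, and the natural map sends a cycle to its homology class. The support $|c|$ of a chain is the union of the images of its simplices. A \emph{curve} is a continuous map from a compact interval to $M$. A \emph{path} is an edge path in $G$, which we also view as a curve and as a $1$-chain. The diameter of a component of $G$ is the $d_M$-diameter of its vertex set.

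\subsection{Small simplices}

Given $s>0$, call a singular simplex \emph{small} if its image lies in an open ball of radius $s/2$, and call a chain small if all its simplices are. The edges of $G$ are small when $r<s$. The inclusion of small chains into all singular chains is a chain homotopy equivalence \cite[Proposition 2.21]{Hatcher}. Thus, for any coefficients:
\begin{enumerate}
\item[(S1)] every class in $H_1(M)$ is represented by a small cycle;
\item[(S2)] a small $1$-cycle which bounds in $M$ is the boundary of a small $2$-chain.
\end{enumerate}

\section{Supercritical percolation on Riemannian manifolds}\label{sec:perc}

Call a vertex \emph{$t$-long} if its component has diameter greater than $t$. For $s>r$, let $A(s)$ be the event that both of the following hold:
\begin{enumerate}
\item[(A1)] every point of $M$ is within distance $2s$ of a $12s$-long vertex;
\item[(A2)] any two $12s$-long vertices $u,v$ with $d_M(u,v)\le5s$ are joined by a path in $B(u,7s)$.
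\end{enumerate}

\begin{prop}\label{prop:likely}
Let $\lam_0>\lam_c(d)$ and $\kappa>0$. There are $Q(\lam_0,\kappa,d)<\infty$ and $r_0(\lam_0,\kappa,M)>0$ such that, if $0<r\le r_0$ and $nr^d\ge\lam_0$, then $G_M(n;r)$ satisfies $A(Qr|\log r|)$ with probability at least $1-r^\kappa$.
\end{prop}

Our Euclidean input is the following theorem of Penrose and Pisztora \cite{PP}; see \cite[Proposition 10.13]{Penrose}. The published statement includes a rate of convergence, which we do not need.

\begin{thm}\label{thm:PP}
Fix $d\ge2$ and $\lam>\lam_c(d)$. With probability tending to $1$ as $L\to\infty$, the subgraph of $G^\lam_{\R^d}$ induced on $[-5L,5L]^d$ has at most one component of diameter greater than $L$.
\end{thm}

Throughout this section $\lam=nr^d$, and $G^n_M(r)$ is defined like $G_M(n;r)$ but on a Poisson process of intensity $n$. By compactness, all sufficiently small balls of $M$ have volume within a factor $2$ of the Euclidean value. The usual packing and covering bounds therefore hold at small scales, with constants depending only on $d$.

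\subsection{Good points}

Set $a=5d$. For $\ell\ge r$, call a point $x\in M$ \emph{$\ell$-good} if
\begin{enumerate}
\item[(G1)] $B(x,\ell)$ contains an $\ell$-long vertex, and
\item[(G2)] any two $\ell$-long vertices in $B(x,3\ell)$ are joined by a path whose vertices lie in $B(x,a\ell)$.
\end{enumerate}
Otherwise call it \emph{$\ell$-bad}. We use the same terms in $\R^d$, with $r=1$.

A vertex $v\in B(x,3\ell)$ is $\ell$-long if and only if it is $\ell$-long in the subgraph induced on $B(x,5\ell)$. Indeed, either its whole component lies in $\bar B(v,\ell)$, or some path from $v$ has a first vertex outside $\bar B(v,\ell)$, and up to that vertex the path stays in $B(x,5\ell)$. So whether $x$ is $\ell$-good depends only on the vertices in $B(x,a\ell)$.

\begin{lemma}\label{lem:good}
Let $\lam_0>\lam_c(d)$ and $\epsilon>0$. There are $L_0(\lam_0,\epsilon,d)<\infty$ and $r_1(\lam_0,\epsilon,M)>0$ such that, whenever $r\le r_1$ and $\lam\ge\lam_0$, some integer $L\in[1,L_0]$ satisfies
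\[
\Prob\big(x\text{ is $Lr$-bad in }G^n_M(r)\big)\le\frac{\epsilon}{1+\lam}\qquad\text{for all }x\in M.
\]
\end{lemma}

\begin{proof}
For large $\lam$ we take $L=1$. Cover $B(x,3r)$ by at most $C$ balls of radius $r/6$, each of volume at least $cr^d$, where $C,c>0$ depend only on $d$. With probability at least $1-Ce^{-c\lam}$ they all contain vertices, so that every point of $B(x,3r)$ is within $r/3$ of a vertex. In that case any two vertices of $B(x,3r)$ are joined through vertices of $B(x,4r)$: walk from one to the other via $x$ along radial geodesics, in steps of length at most $r/3$, and replace each point by a nearest vertex. This gives (G2). It also gives (G1), since a vertex nearest to $x$ is joined to a vertex nearest to a point at distance $2r$ from $x$. Choose $\Lambda\ge\lam_0$ so that $Ce^{-c\lam}\le\epsilon/(1+\lam)$ for all $\lam\ge\Lambda$.

It remains to treat $\lam\in[\lam_0,\Lambda]$. Let $p_L(\lam)$ be the probability that $0$ is $L$-bad in $G^\lam_{\R^d}$. For fixed $\lam>\lam_c$ we have $p_L(\lam)\to0$ as $L\to\infty$. Indeed, (G1) holds as soon as $B(0,L)$ meets an infinite component, and (G2) holds on the event in Theorem~\ref{thm:PP}, because $B(0,5L)\subset[-5L,5L]^d\subset B(0,aL)$. Each $p_L$ is continuous in $\lam$, being the probability of an event determined by a bounded region. So the sets $\{\lam:(1+\lam)p_L(\lam)<\epsilon/2\}$, $L=1,2,\dots$, form an open cover of $[\lam_0,\Lambda]$. Choose $L_0$ so that those with $L\le L_0$ already cover.

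It now suffices to show that
\begin{equation}\label{eq:limit}
\Prob\big(x\text{ is $Lr$-bad in }G^n_M(r)\big)-p_L(\lam)\to0\qquad\text{as }r\to0,
\end{equation}
uniformly in $x\in M$, $\lam\le\Lambda$ and $L\le L_0$. Identify $B(x,aLr)$ with $B(0,aL)\subset\R^d$ by normal coordinates scaled by $1/r$. Then $d_M(x,\cdot)/r$ becomes the Euclidean norm, the intensity becomes $(1+o(1))\lam$, and $d_M/r$ differs from Euclidean distance by at most some $\delta=o(1)$. These errors are uniform because $M$ is compact. We can therefore couple the two Poisson processes so that they coincide in this ball with probability $1-o(1)$. Also, by a first moment bound, with probability $1-O(\delta)$ no two of the Euclidean points in the ball have distance within $\delta$ of $1$ or of $L$. When both events occur, the two rescaled graphs have the same edges in the ball, and the same pairs of vertices at distance greater than $L$. Then $x$ is good exactly when $0$ is, which proves \eqref{eq:limit}.
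\end{proof}

\subsection{Bad curves do not travel far}

For each $\ell$, fix a maximal set $X\subset M$ of points at mutual distances at least $\ell$. The balls $B(x,\ell)$, $x\in X$, cover $M$. Let $\Ugood$ be the union of those with $\ell$-good centers, and $\Ubad$ the union of those with $\ell$-bad centers. These two open sets cover $M$. Consider the event
\begin{equation}\label{eq:nobad}
\text{no curve in $\Ubad$ has endpoints at distance $s$ or more.}
\end{equation}

\begin{lemma}\label{lem:peierls}
Let $\lam_0>\lam_c(d)$ and $\kappa>0$. There are $Q(\lam_0,\kappa,d)<\infty$ and $r_0(\lam_0,\kappa,M)>0$ with the following property. If $r\le r_0$, $\lam\ge\lam_0$ and $s=Qr|\log r|$, then for some $\ell$ with $r\le\ell\le s/(2a+2)$, the graph $G_M(n;r)$ satisfies \eqref{eq:nobad} with probability at least $1-r^\kappa$.
\end{lemma}

\begin{proof}
There is $D=D(d)$ such that, for all sufficiently small $\ell$, the set $X$ has at most $D\ell^{-d}$ points, and at most $D$ of them lie in any closed ball of radius $(2a+4)\ell$. Take $L_0$ and $L$ from Lemma~\ref{lem:good} with $\epsilon=1/(eD)$, and set
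\[
\ell=Lr,\qquad R=(2a+2)\ell,\qquad Q=(2a+2)(\kappa+2d+1)L_0,\qquad k=\lfloor s/R\rfloor.
\]
For small $r$ we have $k\ge(\kappa+2d+1)|\log r|-1\ge1$, and in particular $\ell\le s/(2a+2)$.

Suppose that a curve in $\Ubad$ has endpoints at distance at least $s$. Let $y_1$ be its starting point, and for $i<k$ let $y_{i+1}$ be its last point in $\bar B(y_i,R)$. As $d_M(y_1,y_i)\le(i-1)R$ and $s\ge kR$, the curve ends outside each of these balls. Hence $d_M(y_i,y_{i+1})=R$, and $d_M(y_i,y_j)\ge R$ for $i<j$. Choose bad points $x_i\in X$ with $y_i\in B(x_i,\ell)$. Then
\[
d_M(x_i,x_{i+1})\le(2a+4)\ell\quad\text{for }i<k,\qquad\text{and the balls $B(x_i,a\ell)$ are pairwise disjoint.}
\]
At most $r^{-d}D^k$ sequences $x_1,\dots,x_k$ in $X$ have these two properties. In $G^n_M(r)$ the points of any such sequence are bad independently of one another. So the probability that some such sequence is entirely bad is at most
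\[
r^{-d}D^k\Big(\frac{\epsilon}{1+\lam}\Big)^k\le\frac{r^{-d}e^{-k}}{1+\lam}.
\]
Finally, $G_M(n;r)$ is $G^n_M(r)$ conditioned to have $n$ vertices. By Stirling's formula, this conditioning multiplies probabilities by at most $e\sqrt n\le en=e\lam r^{-d}$. Thus \eqref{eq:nobad} fails for $G_M(n;r)$ with probability at most $e\,r^{-2d}e^{-k}\le e^2r^{\kappa+1}$, which is at most $r^\kappa$ for small $r$.
\end{proof}

\subsection{From good curves to paths}

We use the Hex theorem \cite{Gale} in the following form. \emph{If a closed square is covered by two relatively open sets, then either the first contains a curve from the left side to the right side, or the second contains a curve from the bottom to the top.} To get this from the discrete theorem, draw the Hex board as a triangulated grid on the square, so fine that the edges at each grid point all lie in one of the two sets, and color the grid point by that set.

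\begin{lemma}\label{lem:hex}
Assume \eqref{eq:nobad}. Let $y\in M$ and $R>0$ with $R+s<\inj(M)$. Let $\gamma_1,\gamma_2$ be curves in $\bar B(y,R+s)$ which start in $\bar B(y,R)$ and end at distance $R+s$ from $y$. Then some curve in $\Ugood\cap\bar B(y,R+s)$ joins a point of $\gamma_1$ to a point of $\gamma_2$.
\end{lemma}

\begin{proof}
Define a map $h$ on the boundary of a square as follows. The left and right sides trace $\gamma_1$ and $\gamma_2$. The bottom joins their starting points within $\bar B(y,R)$. The top joins their endpoints within the sphere of radius $R+s$ about $y$. Since $\bar B(y,R+s)$ is contractible, $h$ extends to a continuous map of the square into this ball. The images of the top and the bottom are at distance at least $s$, so by \eqref{eq:nobad} no curve in $h^{-1}(\Ubad)$ joins them. Hence a curve in $h^{-1}(\Ugood)$ joins the left and right sides, and we take its image under $h$.
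\end{proof}

\begin{lemma}\label{lem:glue}
Let $\gamma$ be a curve in $\Ugood$ from $p$ to $q$. Then $B(p,2\ell)$ and $B(q,2\ell)$ contain $\ell$-long vertices. Any $\ell$-long vertices $u\in B(p,2\ell)$ and $v\in B(q,2\ell)$ are joined by a path which stays within distance $(a+2)\ell$ of $\gamma$.
\end{lemma}

\begin{proof}
Choose good points $x_1,\dots,x_m\in X$ so that the balls $B(x_i,\ell)$ all meet $\gamma$, consecutive balls intersect, the first contains $p$, and the last contains $q$. By (G1) each contains an $\ell$-long vertex $w_i$, and $w_1,w_m$ prove the first claim. Any two consecutive terms of $u,w_1,\dots,w_m,v$ lie in a common ball $B(x_i,3\ell)$, so (G2) joins them. The vertices used are within $(a+1)\ell$ of $\gamma$, and the edges have length at most $r\le\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:likely}]
Take $Q,s,\ell$ from Lemma~\ref{lem:peierls}, with $r$ small enough that $16s<\inj(M)$. Note that $(a+2)\ell<s$. We show that \eqref{eq:nobad} implies $A(s)$.

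For (A1), let $x\in M$, and take a unit speed geodesic $g:[-8s,8s]\to M$ with $g(-7s)=x$. It is minimizing, as $16s<\inj(M)$. Apply Lemma~\ref{lem:hex} with $y=g(0)$ and $R=7s$ to the two end segments $g([-8s,-7s])$ and $g([7s,8s])$, traversed outward. We get a curve in $\Ugood$ from $p$ to $q$, where $d_M(x,p)\le s$ and $d_M(p,q)\ge14s$. By Lemma~\ref{lem:glue}, some vertex $u\in B(p,2\ell)$ is joined to a vertex in $B(q,2\ell)$. Since $14s-4\ell>12s$, the vertex $u$ is $12s$-long, and $d_M(x,u)\le s+2\ell\le2s$.

For (A2), let $u,v$ be $12s$-long with $d_M(u,v)\le5s$. The component of neither vertex fits in $\bar B(u,6s)$. So we can follow paths from $u$ and from $v$ until they first reach distance $6s$ from $u$, obtaining curves $\gamma_1,\gamma_2$. Lemma~\ref{lem:hex}, with $y=u$ and $R=5s$, gives a curve in $\Ugood\cap\bar B(u,6s)$ from a point $p$ of $\gamma_1$ to a point $q$ of $\gamma_2$. Let $u'$ be the last vertex of $\gamma_1$ at or before $p$, and $v'$ the last vertex of $\gamma_2$ at or before $q$. These vertices are $\ell$-long and lie within $r\le\ell$ of $p$ and $q$ respectively. Lemma~\ref{lem:glue} joins them by a path in $B(u,7s)$. Adding the initial parts of $\gamma_1$ and $\gamma_2$ joins $u$ to $v$ in $B(u,7s)$.
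\end{proof}

\section{Approximating $1$-chains, and surjectivity}\label{sec:approx}

In this section and the next, $G$ is a geometric graph on $M$ with connection radius $r$, and we assume that
\begin{equation}\label{eq:standing}
r<s,\qquad 20s<\inj(M),\qquad G\text{ satisfies }A(s).
\end{equation}
Let $\mathring G$ be the union of the components of $G$ of diameter greater than $12s$.

For $x\in M$, let $\phi(x)$ be a vertex of $\mathring G$ nearest to $x$. By (A1), $d_M(x,\phi(x))\le2s$. If $\sigma$ is a small $1$-simplex from $x$ to $y$, then $d_M(\phi(x),\phi(y))\le5s$. By (A2) we may therefore choose a path $\phi(\sigma)$ from $\phi(x)$ to $\phi(y)$ with
\begin{equation}\label{eq:support}
|\phi(\sigma)|\subset B(x,9s).
\end{equation}
When $\sigma$ is itself an edge of $\mathring G$, we choose $\phi(\sigma)=\sigma$. Extend $\phi$ linearly to $0$-chains and small $1$-chains. Then $\partial\phi=\phi\partial$, and $\phi$ is the identity on $C_1(\mathring G)$.

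\begin{prop}\label{prop:surj}
Under \eqref{eq:standing}, the natural map $Z_1(G)\to H_1(M)$ is surjective.
\end{prop}

\begin{proof}
For $x\in M$, let $\psi(x)$ be a minimizing geodesic from $x$ to $\phi(x)$, viewed as a singular $1$-simplex, and extend $\psi$ linearly. If $\sigma$ is a small $1$-simplex starting at $x$, then $\phi(\sigma)-\sigma-\psi(\partial\sigma)$ is a cycle in the contractible ball $B(x,9s)$, and hence a boundary. By linearity, $\phi(z)-z$ is a boundary for every small cycle $z$. By (S1), every class in $H_1(M)$ is thus represented by a cycle $\phi(z)\in Z_1(G)$.
\end{proof}

\section{Small cycles generate the kernel}\label{sec:kernel}

\begin{prop}\label{prop:kernel}
Under \eqref{eq:standing}, the kernel of $Z_1(G)\to H_1(M)$ equals $Z_1^{20s}(G)$.
\end{prop}

\begin{proof}
A cycle of diameter at most $20s<\inj(M)$ lies in a contractible ball, so $Z_1^{20s}(G)$ is contained in the kernel.

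Conversely, let $z$ be in the kernel. The part of $z$ in any one component of $G$ is a cycle. For a component outside $\mathring G$, this cycle has diameter at most $12s+r\le20s$, so it belongs to $Z_1^{20s}(G)$ and hence to the kernel. Subtracting these parts, we may assume that $z\in Z_1(\mathring G)$.

By (S2), $z=\sum_ic_i\,\partial\tau_i$ for some small $2$-simplices $\tau_i$ and coefficients $c_i$. As $\phi$ fixes $z$, we have
\[
z=\sum_ic_i\,\phi(\partial\tau_i).
\]
Each $\phi(\partial\tau_i)$ is a cycle of $G$, since $\partial\phi\partial=\phi\partial\partial=0$. By \eqref{eq:support}, it lies in the ball of radius $10s$ about any point of $|\tau_i|$. Its diameter is therefore at most $20s$, and $z\in Z_1^{20s}(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $Q$ and $r_0$ from Proposition~\ref{prop:likely}, and put $Q'=20Q$ and $s=Qr|\log r|$. Decrease $r_0$ so that $r<s$ and $20s<\inj(M)$ for all $r\le r_0$. If $r\le r_0$ and $nr^d\ge\lam_0$, then $G=G_M(n;r)$ satisfies \eqref{eq:standing} with probability at least $1-r^\kappa$. On this event, Propositions~\ref{prop:surj} and~\ref{prop:kernel} show that the natural map is surjective with kernel $Z_1^{Q'r|\log r|}(G)$. It therefore induces the required isomorphism. \qed

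\section{Future directions}

Gorski conjectures an analogue of Theorem~\ref{thm:main} for $H_k(M)$, with a random geometric complex in place of the graph \cite[Section 12]{Gorski}. To repeat Sections~\ref{sec:approx} and~\ref{sec:kernel} in degree $k$, one would need to extend $\phi$ to small $k$-simplices, by filling cycles of dimension less than $k$ locally inside the complex. Condition (A2) provides such fillings in dimension $0$. We do not know whether the higher-dimensional fillings exist all the way down to the conjectured homological percolation thresholds.

\end{document}
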